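# Complete Picard–Fuchs systems for complete intersections in any smooth projective variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian and Yau showed that the periods of complete intersections in a manifold $X$ solve a "tautological system". That system is holonomic when $X$ has enough symmetry, but it generally has solutions that are not periods. For every smooth projective $X$ and very ample line bundles, we construct a finite regular holonomic system whose solutions are exactly the periods. It generates all differential equations with polynomial coefficients satisfied by the periods. We bound the degree of its coefficients, and the bound is sharp for Calabi–Yau hypersurfaces. For flag varieties we give the missing equations in closed form.

## 1. Introduction

Let $X$ be a connected smooth complex projective variety of dimension $d$. Let $L_1,\dots,L_s$ be very ample line bundles, with $1\le s<d$. Put $E=\bigoplus L_i$ and $W=H^0(X,E)$. Let $Y_a$ be the zero scheme of $a\in W$, and let $W^\circ$ be the set where $Y_a$ is smooth of codimension $s$. As in [LY], assume $H^0(K_X\otimes\det E)\ne0$. By adjunction, each section $\tau$ of $K_X\otimes\det E$ gives a holomorphic top form $\mathbf R_a(\tau)$ on $Y_a$, with periods $\int_\delta \mathbf R_a(\tau)$. All (co)homology has complex coefficients.

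### Previous results

- Lian and Yau [LY, Theorems 8.8, 8.9] prove that the periods solve a tautological system, built from the embedding ideal and a group acting on $X$. The system is holonomic if there are finitely many orbits.
- For Calabi–Yau hypersurfaces in $X=G/P$, its solution space is $H_d(X\setminus Y_a)$. This is due to Bloch–Huang–Lian–Srinivas–Yau [BHLSY] and Huang–Lian–Zhu [HLZ]. Hence the system is *complete*, meaning that all its solutions are periods, exactly when $H^d_{\rm prim}(X)=0$. Görlach–Reichelt–Sevenheck–Steiner–Walther [GRSSW] solve the rank problem for all very ample equivariant line bundles on $G/P$.
- For Calabi–Yau complete intersections in $G/P$, the solution space is the $d$-th homology of the complement of the union of the $s$ hypersurfaces [HLYY, LLZ].
- For toric hypersurfaces, Lee [Lee] proves the hyperplane conjecture, which picks out the periods among the GKZ series solutions.
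- For general $X$, the $D$-module of vanishing cohomology is understood abstractly, through the Radon and Fourier transforms [Br, GRSW]. For sufficiently ample bundles it is described by residues [Sch].

To my knowledge, no general set of equations cutting out exactly the periods was known, even for Calabi–Yau hypersurfaces in Grassmannians. We give one, with no assumption of symmetry.

### The system

Put $Z=\operatorname{Proj}\operatorname{Sym}E\xrightarrow{\pi}X$ and $n=\dim Z=d+s-1$. The bundle $\mathcal O_Z(1)$ is very ample with space of sections $W$, and $K_Z(s)=\pi^*(K_X\otimes\det E)$.

Choose a basis $x_i$ of $W$ with dual coordinates $a_i$. Put $\sigma=\sum a_ix_i$ and $U_a=Z\setminus\{\sigma_a=0\}$. Let $C\subset W^*\setminus0$ be the punctured cone over $Z$, and let $\iota$ denote contraction with its Euler field. Put
$$M=\bigoplus_{k\ge1}M_k,\qquad M_k=H^0(K_Z(k)).$$
Then $M_s=H^0(K_X\otimes\det E)$. Through $\iota$ we identify $M_k$ with the $(n+1)$-forms on $C$ of weight $k$.

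Let $D=\mathbb C[a]\langle\partial\rangle$ be the Weyl algebra. Embed $S=\mathbb C[x]$ in $D$ by $x_i=-\partial_i$. Then $D\otimes_SM=\mathbb C[a]\otimes M$, with $\partial_i$ acting as $\partial/\partial a_i-x_i$.

Fix a finite-dimensional graded subspace $T\subset M$ with $T_s\neq0$ and with no common zero on $Z$. By Serre vanishing there is $k_0\ge1$ such that $M_k\subset ST$ for all $k\ge k_0$. There are two main choices.

- In the Calabi–Yau case $\det E=K_X^{-1}$, take $T=M_s\cong\mathbb C$. The system is then scalar, and $k_0=1$ if $Z$ is projectively normal.
- In every case one may take $T=M_{\le n+1}$ and $k_0=1$, since $K_Z$ is $(n+1)$-regular by Kodaira vanishing.

The unknown is a collection of functions $u=(u_\tau)$, linear in $\tau\in T$. An element $\sum Q_j\otimes\tau_j\in D\otimes T$ stands for the equation $\sum Q_ju_{\tau_j}=0$. Let $\mathcal I_0\subset D\otimes T$ be the left submodule generated by the following elements.

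- **(R1)** Generators of the kernel of $S\otimes T\to M$.
- **(R2)** $(\sum a_i\partial_i+k)\otimes\tau$, for $\tau\in T_k$.
- **(R3)** $\partial^\beta J_I$, for $|I|=n$ and $|\beta|=r$, where
$$J_I=\sum_j a_j\,dx_j\wedge dx_{i_1}\wedge\dots\wedge dx_{i_n}\in\mathbb C[a]\otimes M_{n+1}.$$

Here $r=0$ if $k_0\le n+1$, and $r=k_0-n$ otherwise, so that (R3) lies in $\mathbb C[a]\otimes ST$. We lift elements of $\mathbb C[a]\otimes ST$ to $D\otimes T$ by replacing $x$ with $-\partial$. The lift is unique modulo (R1).

In the Calabi–Yau case, (R1) and (R2) occur in [LY]. The *Jacobian operators* (R3) replace the group action, and their coefficients have degree at most one.

A cycle $\gamma\in H_n(U_a)$ defines a germ $u^\gamma$ at $a$ by
$$u^\gamma_\tau=(k-1)!\int_\gamma\frac{\tau}{\sigma^k}\qquad(\tau\in T_k).$$
If $a\in W^\circ$ and $\gamma$ maps to zero in $H_n(Z)$, we call $u^\gamma$ a *period vector*. By Lemma 1, the $T_s$-components of the period vectors are exactly the Lian–Yau periods. Let $\mathcal I\subset D\otimes T$ be the module of **all** equations satisfied by the period vectors. Put $b=\dim H^n_{\rm prim}(Z)$.

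### New results

**Theorem A.** *The module $(D\otimes T)/\mathcal I_0$ is regular holonomic. For every $a\in W$, the map $\gamma\mapsto u^\gamma$ is an isomorphism from $H_n(U_a)$ onto its space of holomorphic solution germs at $a$.*

**Theorem B.** *Let $e\ge3$ be an integer such that $K_Z^{-1}(e-n-2)$ is nef, and put $m=\max\{n(e-1),k_0\}$. Then $\mathcal I$ is generated by (R1)–(R3) and $b$ elements of $\mathbb C[a]_m\otimes M_m$. The module $(D\otimes T)/\mathcal I$ is simple and regular holonomic. Its solutions at any $a\in W$ are the $u^\gamma$ with $\gamma\in\ker(H_n(U_a)\to H_n(Z))$. In particular, over $W^\circ$ they are exactly the period vectors.*

One may always take $e=\max(3,\deg Z)$, because the double point divisor class $(\deg Z-n-2)\,c_1(\mathcal O(1))-K_Z$ is base point free [BM]. The extra generators can be found from explicit linear equations (Proposition 4).

**Theorem C.** *In the Calabi–Yau case, the annihilating ideal of the periods is generated by operators whose coefficients have degree at most $\max\{d(d+s-1),k_0\}$.*

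*For $s=1$ and projectively normal $X$ this bound is $d^2$, and it is sharp for every $d\ge2$. Namely, if $X\subset\mathbb P^{d+1}$ is any smooth hypersurface of degree $d+1$, the annihilating operators with coefficients of degree $<d^2$ do not form a complete system.*

**Theorem D.** *Let $X=G/P$ and $T=M_s$. The $b$ extra generators can be taken to be operators $Q_f$ given by the closed formula (5) below. If $s=1$, or if $P$ is a Borel subgroup, they have order $(d-s+1)/2$. Whenever $b>0$, no complete system consists of equations of smaller order.*

*In particular, for Calabi–Yau hypersurfaces in any $G/P$, the annihilating ideal is generated by the Lian–Yau operators and $\dim H^d_{\rm prim}(X)$ explicit operators of order $d/2$.*

The inclusion of periods among solutions in [LY] also holds for bundles that are only base point free. We assume very ampleness throughout, as the rank theorems of [HLZ, GRSSW] do.

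**Example.** Let $X=\{F=0\}$ be a smooth cubic surface, with $E=\mathcal O(1)$. The Lian–Yau system consists of $F(\partial)$ and the Euler operator. It has infinite rank, since $1/\langle a,x\rangle$ is a solution for each $x\in C$. The operators (R3) are $a_iF_j(\partial)-a_jF_i(\partial)$, where $F_i=\partial F/\partial x_i$. They cut the rank to $8$. Six more operators, with quartic coefficients, cut it to $2$. Cubic coefficients do not suffice.

## 2. Periods as integrals on $Z$

The following is the standard Cayley trick; compare [HLYY].

**Lemma 1.** *For $a\in W^\circ$ there is a surjection $\delta\mapsto\gamma$ from $H_{d-s}(Y_a)$ onto $\ker(H_n(U_a)\to H_n(Z))$ such that*
$$(s-1)!\int_\gamma\frac{\tau}{\sigma^s}=\pm(2\pi i)^s\int_\delta\mathbf R_a(\tau)\qquad(\tau\in M_s).$$
*Moreover, some period vector is nonzero.*

*Proof.* Write $a=(\sigma_1,\dots,\sigma_s)$. Then $U_a$ is the subvariety $\{\sum t_i\sigma_i=1\}$ of the total space of $E^*$. It is an affine space bundle over $X\setminus Y_a$, so the two spaces have the same homology.

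The ring $H^*(Z)$ is generated by $H^*(X)$ and $h=c_1(\mathcal O(1))$, and $h$ vanishes on $U_a$. So our kernel is $\ker(H_n(X\setminus Y_a)\to H_n(X))$. By the Thom isomorphism, this consists of the $S^{2s-1}$-tubes over cycles $\delta\in H_{d-s}(Y_a)$.

If locally $\tau=g\,dz$ on $X$, the form $\tau/\sigma^s$ on $U_a$ is
$$\pm\, g\,dz\wedge\sum_i(-1)^{i-1}t_i\,dt_1\wedge\cdots\widehat{dt_i}\cdots\wedge dt_s .$$
Choose a Hermitian metric on $E$ and lift the tube by $t=\bar a/|a|^2$. Let its radius tend to zero. The Bochner–Martinelli formula [GH, Ch. 3 §1, Ch. 5 §1] gives the stated identity.

Finally, a nonzero $\tau\in T_s$ restricts to a nonzero holomorphic top form on a general $Y_a$. Such a form has a nonzero period. ∎

## 3. Proof of Theorem A

Let $U=\{\sigma\ne0\}\subset Z\times W$. It is affine, being isomorphic to the closed subset $\{\sigma=1\}$ of $\overline C\times W$. Put
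$$\mathcal H=\Gamma(\Omega^n_{U/W})\big/d\,\Gamma(\Omega^{n-1}_{U/W}).$$
This is the degree zero $D$-module direct image of $\mathcal O_U$ on $W$, so it is regular holonomic [HTT, Ch. 6]. Following [HLZ, §2], define
$$\Phi:\mathbb C[a]\otimes M\to\Gamma(\Omega^n_{U/W}),\qquad \Phi(f\eta)=(k-1)!\,f\eta/\sigma^k\quad(\eta\in M_k).$$
This map is $D$-linear.

**Proposition 2.** *$\Phi$ induces an isomorphism $(D\otimes T)/\mathcal I_0\cong\mathcal H$.*

*Proof.* The quotient of $D\otimes T$ by (R1) is $\mathbb C[a]\otimes ST$. There (R2) reads $(k-\sigma)\tau$. Since
$$-\partial_i\big((k-\sigma)\eta\big)=(k+1-\sigma)x_i\eta,$$
the relations (R2) generate $(k-\sigma)\eta$ for every $\eta\in(ST)_k$. These elements are killed by $\Phi$.

Modulo them, every element lies in a single $\mathbb C[a]\otimes M_k$, on which $\Phi$ is injective. Also, every relative $n$-form on $U$ comes from $\mathbb C[a]\otimes M_k$ for all large $k$. So the quotient by (R1) and (R2) is $\Gamma(\Omega^n_{U/W})$.

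The forms $\omega_I=\iota(dx_I)$, with $|I|=n$, generate the sheaf $\Omega_Z^{n-1}(n)$. Hence $\Gamma(\Omega^{n-1}_{U/W})$ is spanned over $\mathbb C[a]$ by the forms $g\,\omega_I/\sigma^{n+j}$ with $g\in S_j$. Multiplying by $\sigma/\sigma$, we may require $j\ge r$. Such a form is a nonzero constant times $g(-\partial)(\omega_I/\sigma^n)$.

It follows that the exact forms are generated over $D$ by the $\partial^\beta d(\omega_I/\sigma^n)$ with $|\beta|=r$. These are the images of (R3), up to a constant, because
$$\Phi(J_I)=n!\,\frac{\sigma\,dx_I-d\sigma\wedge\omega_I}{\sigma^{n+1}}=(n-1)!\;d\!\left(\frac{\omega_I}{\sigma^n}\right).\qquad∎$$

Now fix $a\in W$. Evaluation at $a$ gives a map
$$\operatorname{Hom}_D(\mathcal H,\mathcal O^{\rm an}_a)\to(\mathcal H/\mathfrak m_a\mathcal H)^*.$$
It is injective, because all derivatives of a solution in its kernel vanish at $a$.

By right exactness of restriction and the algebraic de Rham theorem, $\mathcal H/\mathfrak m_a\mathcal H=H^n(U_a)$. Integration over a fixed compact cycle $\gamma\subset U_a$ is a holomorphic solution near $a$, and its image under evaluation is $\gamma\in H^n(U_a)^*$. So evaluation is bijective, with inverse $\gamma\mapsto u^\gamma$. This proves Theorem A.

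**Remark.** Let $X=G/P$ and $E=K_X^{-1}$. The contractions of $\tau$ with the vector fields $\xi\in\mathfrak g$ generate $\Omega^{n-1}(1)$, so they can replace the $\omega_I$ in the proof. The resulting relations $\operatorname{Lie}_\xi(\tau/\sigma)$ are the symmetry operators of [LY]. Thus $\mathcal I_0$ is the Lian–Yau ideal in this case, and Theorem A recovers the rank theorem of [HLZ].

## 4. All equations satisfied by the periods

Let $\mathcal K$ be the image of the restriction map $\mathbb C[a]\otimes H^n(Z)\to\mathcal H$. This map kills $hH^{n-2}(Z)$, since $\mathcal O(1)$ is trivial on $U$. For $a\in W^\circ$, the kernel of $H^n(Z)\to H^n(U_a)$ is exactly $hH^{n-2}(Z)$, by the Gysin sequence and the weak Lefschetz theorem. Therefore
$$\mathcal K\cong\mathbb C[a]\otimes H^n_{\rm prim}(Z),\tag{1}$$
and an element of $\mathcal K$ is determined by its restrictions to the $U_a$ with $a\in W^\circ$.

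The next statement is essentially known in the language of Fourier and Radon transforms; compare [Br] and [GRSW, §2]. We give a short proof.

**Proposition 3.** *The module $\mathcal H/\mathcal K$ is simple, and $\mathcal I/\mathcal I_0=\mathcal K$.*

*Proof.* The solution $u^\gamma$ takes the constant value $\langle\alpha,\gamma\rangle$ on $\alpha\in H^n(Z)$. So it vanishes on $\mathcal K$ exactly when $\gamma$ maps to zero in $H_n(Z)$. By Lemma 1 it follows that $\mathcal K\subset\mathcal I/\mathcal I_0\ne\mathcal H$. It remains to prove simplicity.

The divisor $\mathcal Y=\{\sigma=0\}\subset Z\times W$ is a vector bundle over $Z$, hence smooth. The exact sequence
$$0\to\mathcal O\to\mathcal O(*\mathcal Y)\to\mathcal O(*\mathcal Y)/\mathcal O\to0$$
embeds $\mathcal H/\mathcal K$ in a cohomology module of the direct image of $\mathcal O_{\mathcal Y}$ under the projective map $\mathcal Y\to W$. Such modules are semisimple, by the decomposition theorem [BBD, 6.2.5] and the Riemann–Hilbert correspondence. So $\mathcal H/\mathcal K$ is semisimple.

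Now regard $D$ as the ring of differential operators on $W^*$, with coordinates $x_i$ and with $a_i=\partial/\partial x_i$. On $W^*\setminus0$, the direct image of $\mathcal O_C$ is the cokernel of the $D$-linear map
$$d_\sigma=d-d\sigma\wedge\ :\ \Omega^n_C[a]\to\Omega^{n+1}_C[a].$$
It is simple by Kashiwara's equivalence [HTT, §1.6], because $C$ is smooth, connected and closed in $W^*\setminus 0$.

The source of $d_\sigma$ is generated by the $dx_I$, and $d_\sigma(dx_I)=-J_I$. On $W^*\setminus0$, the sheaf associated with $ST$ is $\Omega_C^{n+1}$, and the monomials of degree $r$ generate the unit ideal. So the restriction of $\mathcal H$ to $W^*\setminus0$ is a quotient of this simple module.

Consequently all but at most one of the simple summands of $\mathcal H/\mathcal K$ are supported at $0\in W^*$. Any such summand is $D/\sum D\partial_i=\mathbb C[a]$. But by (R2), $\mathcal H$ is generated by elements of negative homogeneity in $a$, so it has no nonzero map to $\mathbb C[a]$. Hence there is just one summand. ∎

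This gives a local test for membership in $\mathcal I$. Choose a point $z\in C$. Number the coordinates so that $x'=(x_1,\dots,x_{n+1})$ are local coordinates on $C$ at $z$, and write $x_j=\varphi_j(x')$ for $j>n+1$. Split $a=(a',a'')$ accordingly. Define commuting operators
$$\nabla_i=\frac{\partial}{\partial x_i}-\sum_{j>n+1}a_j\frac{\partial\varphi_j}{\partial x_i}\qquad(1\le i\le n+1).$$

**Proposition 4.** *An element $\sum_\beta (a')^\beta g_\beta(x',a'')\,dx'$ of $\mathbb C[a]\otimes ST$ lifts to an element of $\mathcal I$ if and only if $\sum_\beta\nabla^\beta g_\beta=0$.*

*Proof.* Let $\mathcal N$ be the cokernel of $d_\sigma$ on germs at $z$. The image of $d_\sigma$ is $\sum_i(\nabla_i-a_i)\mathcal O_{C,z}[a]\,dx'$. So the expression $\sum\nabla^\beta g_\beta$ identifies $\mathcal N$ with $\mathcal O_{C,z}[a'']$.

We have $(k-\sigma)\tau=d_\sigma(\iota\tau)$ and $J_I=-d_\sigma(dx_I)$. Hence there is a $D$-linear map $\mathcal H\to\mathcal N$, and it is nonzero on $T$.

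If $x_i(z)\ne0$, then $\partial_i=\partial/\partial a_i-x_i$ acts bijectively on the source and target of $d_\sigma$, since $\partial/\partial a_i$ is locally nilpotent. So it acts bijectively on $\mathcal N$. The generators of $\mathcal K$ are killed by $\partial_i$, so they map to zero. By Proposition 3, the kernel of $\mathcal H\to\mathcal N$ is exactly $\mathcal K=\mathcal I/\mathcal I_0$. ∎

## 5. The degree bound

**Lemma 5.** *With $e$ as in Theorem B, we have $H^q(\Omega_Z^p(k))=0$ whenever $q\ge1$, $k\ge1$ and $k\ge(p+1)e-n-1$.*

*Proof.* Let $\mathcal J$ be the sheaf on $Z$ of $1$-forms of weight one on $C$. It is a vector bundle of rank $n+1$, generated by the $dx_i$, and $\det\mathcal J=K_Z(n+1)$.

The $p$-forms of weight $k$ on $C$ form the sheaf $(\wedge^p\mathcal J)(k-p)$. By Cartan's formula, $k^{-1}\iota\, d$ is a $\mathbb C$-linear retraction of this sheaf onto $\Omega_Z^p(k)$. So it suffices to treat
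$$(\wedge^p\mathcal J)(k-p)=K_Z\otimes\wedge^p\mathcal J\otimes(\det\mathcal J)^p\otimes A,$$
where
$$A=\big(K_Z^{-1}(e-n-2)\big)^{p+1}\otimes\mathcal O\big(k-(p+1)e+n+2\big).$$
The bundle $A$ is ample by hypothesis.

The required vanishing is a case of Demailly's theorem [Dem], and it has a short proof. Let $\mathrm{Gr}\to Z$ be the Grassmann bundle of rank $p$ quotients $\mathcal Q$ of $\mathcal J$. Then
$$K_{\rm Gr}=K_Z\otimes(\det\mathcal J)^p\otimes(\det\mathcal Q)^{-n-1}.$$
Since $\mathcal J$ is globally generated, $(\det\mathcal Q)^{n+2}\otimes A$ is ample. Apply Kodaira vanishing to it, and use that the derived direct image of $\det\mathcal Q$ is $\wedge^p\mathcal J$. ∎

**Proof of Theorem B.** Since $m\ge2n$, the sheaves
$$\mathcal P^p=\Omega^p_{Z\times W/W}\big((m-n+p)\mathcal Y\big)\qquad(0\le p\le n)\tag{2}$$
form a complex lying between $\Omega^\bullet_{Z\times W/W}$ and $\Omega^\bullet_{Z\times W/W}(*\mathcal Y)$. So the map $H^n(Z)\to\mathcal H$ factors through $\mathbb H^n(\mathcal P^\bullet)$.

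For $1\le q\le n$ we have $m-q\ge1$ and
$$(m-q)-\big((n-q+1)e-n-1\big)\ge(q-1)(e-1)\ge0.$$
By Lemma 5,
$$H^q(\mathcal P^{n-q})=\mathbb C[a]\otimes H^q(\Omega_Z^{n-q}(m-q))=0.$$
Therefore $H^0(\mathcal P^n)\to\mathbb H^n(\mathcal P^\bullet)$ is onto.

So each $\alpha\in H^n(Z)$ is represented in $\mathcal H$ by $\Phi(Q_\alpha)$, for some $Q_\alpha\in\mathbb C[a]\otimes M_m$. The class $\alpha$ is invariant under scaling of $a$. Hence we may replace $Q_\alpha$ by its part of degree $m$ in $a$. It lifts to $D\otimes T$ because $m\ge k_0$.

Let $\alpha$ run through a basis of $H^n_{\rm prim}(Z)$. By (1) and Proposition 3, the $Q_\alpha$ and $\mathcal I_0$ generate $\mathcal I$. The quotient is the simple module $\mathcal H/\mathcal K$. By Theorem A, its solutions are the $u^\gamma$ that vanish on $\mathcal K$, which are those with $\gamma\mapsto0$ in $H_n(Z)$. ∎

**Proof of Theorem C.** In the Calabi–Yau case $K_Z=\mathcal O(-s)$. So $e=d+1$ is allowed, and $n(e-1)=d(d+s-1)$. This proves the upper bound.

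Now let $Z=X=\{F=0\}\subset\mathbb P^{n+1}$ be smooth of degree $e=n+1$, with $n=d\geq2$. For the rest of this proof put $m=n^2-1$. Suppose that the elements of $\mathcal I$ with coefficients of degree at most $m$ form a complete system. They include (R1)–(R3).

*Step 1: every class in $H^n(Z)$ is represented by a form with a pole of order at most $m$.* Let $Q\in\mathcal I$ have coefficients of degree at most $m$. Write its class in (1) as $\sum a^\beta\alpha_\beta$. The operator $\partial^\beta Q$ also has coefficients of degree at most $m$. So the scaling-invariant part of $\Phi(\partial^\beta Q)$ has a pole of order at most $m$, and it represents $\beta!\,\alpha_\beta$.

The solutions of our system at $a\in W^\circ$ are the $u^\gamma$ with $\gamma$ orthogonal to all these $\alpha_\beta$. Since $H^n_{\rm prim}(Z)$ injects into $H^n(U_a)$, completeness forces the $\alpha_\beta$ to span it. Classes in $hH^{n-2}(Z)$ are represented by zero.

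*Step 2: $S_{m-1}$ annihilates $H^1(\Omega_Z^{n-1})$.* Fix $a\in W^\circ$, and let $\mathcal P^\bullet$ be the complex (2) on the fibre over $a$. Since $Y_a$ is smooth and $m\ge n$, the inclusion $\mathcal P^\bullet\subset\Omega^\bullet_Z(*Y_a)$ is a quasi-isomorphism (the pole order comparison, [Del, §3.1]). By Step 1, every $\alpha\in H^n(Z)$ therefore maps to zero in $\mathbb H^n(\mathcal P^{\le n-1})$.

Lemma 5 gives $H^q(\Omega_Z^{n-1-q}(m-1-q))=0$ for $1\le q\le n-1$, because
$$m-1-q\ge\max\{1,\ (n-1-q)(n+1)\}.$$
So $\mathbb H^{n-1}(\mathcal P^{\le n-2})=0$. Hence the map
$$H^1(\mathcal P^{n-1})=H^1(\Omega_Z^{n-1}(m-1))\longrightarrow\mathbb H^n(\mathcal P^{\le n-1})$$
is injective.

Any $\bar\alpha\in H^1(\Omega_Z^{n-1})$ lifts to some $\alpha\in\mathbb H^n(\Omega_Z^{\ge n-1})$, by degeneration of the Hodge spectral sequence. The injective map above sends $\sigma_a^{m-1}\bar\alpha$ to the image of $\alpha$, which is zero. So $\sigma_a^{m-1}\bar\alpha=0$. The powers $\sigma_a^{m-1}$, for $a\in W^\circ$, span $S_{m-1}$.

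*Step 3: contradiction.* Let $R=S/(\partial F/\partial x_i)$ be the Jacobian ring, and let $\Theta_Z$ be the tangent bundle. We have $\Omega_Z^{n-1}=\Theta_Z(-1)$, and $H^1(\mathcal O_Z(k))=0$ for all $k$. So the normal and Euler sequences give an $S$-linear injection
$$\bigoplus_kR_{n+k}\hookrightarrow\bigoplus_kH^1(\Omega_Z^{n-1}(k)).$$
The socle of $R$ has degree $(n+2)(n-1)=n+m-1$. Thus $S_{m-1}R_n=R_{n+m-1}\ne0$, contradicting Step 2. ∎

## 6. Closed formulas for flag varieties

Let $X=G/P$, with $G$ semisimple and simply connected. Take $T=M_s$. By the Borel–Weil theorem, $T$ has no common zero and $ST=M$. If $n$ is odd, then $b=0$ and $\mathcal I=\mathcal I_0$. So assume $n=2q$.

### The operators

Write $P=G_0N_P$, with Levi factor $G_0$, and let $N_P^-$ be the opposite unipotent radical. For each simple root $\alpha$ that is not a root of $G_0$, let $X_\alpha$ be the Schubert divisor $\overline{B^-s_\alpha P/P}$, and put
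$$c_\alpha=-\sum_{\beta}\langle\beta,\alpha^\vee\rangle,$$
where $\beta$ runs over the positive roots of $G_0$. Each $\langle\beta,\alpha^\vee\rangle$ here is at most $0$.

The divisors $X_\alpha$ form the complement of the big cell $N_P^-P/P$. The line bundle of dominant weight $\lambda$ has a section with divisor $\sum\langle\lambda,\alpha^\vee\rangle X_\alpha$, and the translates of this section span all sections. For $K_X^{-1}$ the coefficients are $c_\alpha+2$ [LY, §9].

Let $\lambda_i$ be the weight of $L_i$. Choose an integer $\kappa\ge1$ with
$$\kappa\langle\lambda_i,\alpha^\vee\rangle\ge c_\alpha+1\quad\text{for all } i,\alpha.\tag{3}$$
If $s=1$ we take $\kappa=1$, which is allowed because $K_X\otimes L_1$ has a section. If $P$ is a Borel subgroup we also take $\kappa=1$, since then $c_\alpha=0$.

Choose a basis $y_\nu$ of
$$H^0(\mathcal O_Z(\kappa))=\bigoplus_{k_1+\dots+k_s=\kappa}H^0(L_1^{k_1}\otimes\cdots\otimes L_s^{k_s})$$
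in which $y_\nu$ is the translate by some $g_\nu\in G$ of one of the sections just described. Define polynomials $p_\nu$ by $\sigma^\kappa=\sum p_\nu(a)y_\nu$.

The principal $G_0$-bundle $\mathcal E=G/N_P\to X$ has the section $g_\nu vP\mapsto g_\nu vN_P$, for $v\in N_P^-$, over the translated big cell. Let $\theta_\nu$ be the flat connection making this section horizontal, pulled back to $Z$.

For variables $t_\nu$ with $\sum t_\nu=1$, flatness of the $\theta_\nu$ shows that $\sum t_\nu\theta_\nu$ has curvature
$$\mathcal F=\sum_\nu dt_\nu\wedge\theta_\nu-\frac12\sum_{\nu<\mu}t_\nu t_\mu[\theta_\nu-\theta_\mu,\theta_\nu-\theta_\mu].\tag{4}$$

Let $f$ be a $G_0$-invariant homogeneous polynomial of degree $q$ on $\mathfrak g_0$. For $I=\{\nu_0<\dots<\nu_j\}$, let $\Delta_I$ be the corresponding face of the simplex, and put
$$f_I=\int_{\Delta_I}f(\mathcal F),\qquad \eta_I=\iota(dy_{\nu_0}\wedge\dots\wedge dy_{\nu_j})\wedge f_I .$$
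The $f_I$ are Bott's transgression forms. They are rational $(n-j)$-forms on $Z$, and they vanish for $j>q$. So $\eta_I$ is a rational section of $K_Z(\kappa(j+1))$. Define
$$\boxed{\ Q_f=\sum_{j=0}^{q}\ \frac{j!}{(\kappa(j+1)-1)!}\sum_{|I|=j+1}p_{\nu_0}(a)\cdots p_{\nu_j}(a)\,\eta_I\ }\tag{5}$$
When $\kappa=1$ and we take $x_\nu=y_\nu$, this is simply $Q_f=\sum_I a_{\nu_0}\cdots a_{\nu_j}\eta_I$.

The main point is that the $\eta_I$ have no poles.

**Lemma 6.** *In any local trivialization of $\mathcal O_Z(\kappa)$, and for any $I'\subset I$, the form*
$$\Big(\prod_{\nu\in I}y_\nu\Big)\Big(\bigwedge_{\nu\in I'}\frac{dy_\nu}{y_\nu}\Big)\wedge f_I$$
*is regular. In particular $\eta_I\in M_{\kappa(j+1)}$.*

*Proof.* We first compute the connection $\theta$ of the untranslated big cell near a general point of $X_\alpha$.

Let $R_\alpha$ be the unipotent group generated by the negative root subgroups other than that of $-\alpha$. Let $u_{\pm\alpha}$ parametrize the root subgroups of $\pm\alpha$. Put
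$$g(v,z)=v\,u_\alpha(z)\,\dot s_\alpha\qquad(v\in R_\alpha,\ z\in\mathbb C).$$
This parametrizes a translate of the big cell of $G/B$. So $(v,z)\mapsto g(v,z)P$ is a smooth map to $X$. For $z\ne0$, a computation in $SL_2$ gives
$$u_\alpha(z)\dot s_\alpha=u_{-\alpha}(1/z)\,\alpha^\vee(z)\,u_\alpha(-1/z).$$
Hence $\{z\neq0\}$ maps into the big cell, and $X_\alpha$ pulls back to the reduced divisor $z=0$.

Write $v=v'v''$, with $v'\in N_P^-$ and $v''$ in the negative unipotent subgroup of $G_0$. We have $u_\alpha(-1/z)\in N_P$, and $G_0$ normalizes $N_P^-$. So the regular frame $g(v,z)N_P$ of $\mathcal E$ equals the horizontal frame multiplied on the right by $v''\alpha^\vee(z)$. In this regular frame,
$$\theta=\alpha^\vee\frac{dz}{z}+\sum_{\beta}z^{\langle\beta,\alpha^\vee\rangle}A_\beta\,e_{-\beta}.$$
Here $\beta$ runs over the positive roots of $G_0$, the $e_{-\beta}$ are root vectors, and the $A_\beta$ are regular scalar $1$-forms. A local holomorphic section of the smooth map gives the same expression on $X$.

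Since $A_\beta\wedge A_\beta=0$, each $A_\beta$ occurs at most once in a nonzero wedge product. So every wedge product of components of $\theta$ lies in $z^{-c_\alpha}\Omega^\bullet(\log z)$. This remains true in any other regular frame, because a change of frame only takes regular linear combinations of the components and adds regular forms.

It suffices to check regularity at a general point of each prime divisor $\{z=0\}$ of $Z$. Let $I_0$ be the set of $\nu\in I$ for which this divisor is $\pi^{-1}(g_\nu X_{\alpha})$, for some $\alpha=\alpha(\nu)$. If $I_0$ is empty, then $f_I$ is regular there and the claim is clear.

Otherwise put $c=\sum_{\nu\in I_0}c_{\alpha(\nu)}$. By (4), $f_I$ is a polynomial with constant coefficients in the components of the $\theta_\nu$, $\nu\in I$. So $f_I\in z^{-c}\Omega^\bullet(\log z)$. By (3), the product $\prod_{\nu\in I} y_\nu$ is divisible by $z^{c+1}$. The forms $dy_\nu/y_\nu$ are logarithmic. So our form lies in $z\,\Omega^\bullet(\log z)\subset\Omega^\bullet$. ∎

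**Lemma 7.** *For each $a$, the form $\Phi(Q_f)$ on $U_a$ represents the restriction of the Chern–Weil class $\pi^*f(\mathcal E)$.*

*Proof.* Consider the Whitney forms
$$w_I(t)=j!\sum_l(-1)^lt_{\nu_l}\,dt_{\nu_0}\wedge\cdots\widehat{dt_{\nu_l}}\cdots\wedge dt_{\nu_j}.$$
We use Dupont's theorem ([Du]; see also [Ge, §3]). It says that, on polynomial forms on a simplex, $\Pi\varphi=\sum_Iw_I\int_{\Delta_I}\varphi$ is a chain map. Moreover $1-\Pi=d\mathsf h+\mathsf hd$, where $\mathsf h$ commutes with restriction to faces.

Apply this in the variables $t$ to the closed form $f(\mathcal F)$. On the dense open set where all $\theta_\nu$ are regular, the form $\omega(t)=\sum_I w_I(t)\wedge f_I$ is closed, and
$$f(\mathcal F)-\omega(t)=d\big(\mathsf hf(\mathcal F)\big).\tag{6}$$
These are polynomial identities, so they hold for complex $t$ with $\sum t_\nu=1$.

Put $\rho_\nu=p_\nu y_\nu/\sigma^\kappa$. Then $\sum\rho_\nu=1$ on $U_a$. For any function $g$ we have $w_I(gt)=g^{j+1}w_I(t)$, so (5) gives
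$$\Phi(Q_f)=\omega(\rho).$$

Let $\chi_\nu$ be a smooth partition of unity on $Z$, subordinate to the cover $\{y_\nu\ne0\}$. On $[0,1]\times U_a$ put $t_\nu=\epsilon\rho_\nu+(1-\epsilon)\chi_\nu$. Locally $t_\nu=y_\nu v_\nu$ with $v_\nu$ smooth, so
$$dt_\nu=y_\nu\,(dv_\nu+v_\nu\,dy_\nu/y_\nu).$$
By Lemma 6, $\omega(t)$ is smooth on all of $[0,1]\times U_a$. It is closed by continuity. So $\omega(\rho)$ and $\omega(\chi)$ are cohomologous on $U_a$.

Finally set $t=\chi$ in (6). Near any point of $Z$, the map $\chi$ takes values in a face whose connections $\theta_\nu$ are all regular at that point. So $\mathsf hf(\mathcal F)$ pulls back to a smooth form on $Z$. The form $f(\mathcal F)$ pulls back to the Chern–Weil form of the smooth connection $\sum\chi_\nu\theta_\nu$. Hence $\omega(\chi)$ represents $\pi^*f(\mathcal E)$. ∎

### Proof of Theorem D

By Lemma 6, $Q_f\in\mathbb C[a]\otimes M$. It lifts to an element of $D\otimes T$ of order at most $\kappa(q+1)-s$. For $\kappa=1$ this number is $(d-s+1)/2$.

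By Lemma 7, $Q_f$ annihilates every period vector, so its class lies in $\mathcal K$. By (1) and Lemma 7, that class is $\pi^*f(\mathcal E)$.

By Borel's theorem, the classes $f(\mathcal E)$ span $H^n(G/P)$. Also $\pi^*H^n(X)$ spans $H^n(Z)/hH^{n-2}(Z)$. Choose $b$ polynomials $f$ giving a basis of this quotient. The corresponding $Q_f$ generate $\mathcal K=\mathcal I/\mathcal I_0$. For Calabi–Yau hypersurfaces, $\mathcal I_0$ is the Lian–Yau ideal, by the Remark in §3.

It remains to prove the lower bound. Let $Q\in\mathcal I$ have order less than $q+1-s=(d-s+1)/2$. For $a\in W^\circ$, the form $\Phi(Q)$ has a pole of order at most $q$ along the smooth divisor $\sigma_a=0$. So its class lies in the Hodge filtration step $F^{q+1}H^n(U_a)$ [Del, §3.1].

This class also comes from $H^n(Z)$, which is purely of type $(q,q)$. Morphisms of mixed Hodge structures are strict, so the class is zero. By (1), $Q\in\mathcal I_0$.

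If $b>0$, the system $\mathcal I_0$ is not complete, by Theorem A and (1). So every complete system contains an equation of order at least $(d-s+1)/2$. ∎

**Examples.**

1. Let $X=\mathbb P^1\times\mathbb P^1$, and let $\sigma(y,z)$ have bidegree $(2,2)$. Up to a constant, (5) is the derivative along the quadratic vector field $\sigma\mapsto\sigma\sigma_{yz}-\sigma_y\sigma_z$ on $W$. It cuts the rank of the Lian–Yau system from $3$ to $2$.
2. For Calabi–Yau hypersurfaces in $G(2,4)$, one second-order operator cuts the rank from $181$ to $180$. No first-order operator does so.
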